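\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\LL}{\mathbf{L}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\decode}[1]{[\![#1]\!]}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title[Exact Domain and Optimal Lookahead]{The Exact Domain and the Optimal Lookahead of the Homographic and Quadratic Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Niqui proved that the homographic and quadratic algorithms of exact real arithmetic, run on a redundant Stern--Brocot representation, are productive and correct for refining maps. In this article we remove that hypothesis and find the optimal modulus of productivity. We characterise the inputs on which the algorithms are productive, and show that a weaker emission test makes them productive wherever the denominator is nonzero. For a refining map with Lipschitz constant $K$ the $k$-th digit appears after at most $\lceil 2K3^k\rceil-1$ absorption steps, and the constant $2K$ is best possible. For every quadratic map that depends on both arguments, every correct algorithm on this representation needs order $3^k$ input digits. For a fixed nonconstant M\"obius map the lookahead of the homographic algorithm is linear on an explicit family, and is otherwise exponential but $o(3^k)$.
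\end{abstract}

\maketitle

\section*{Introduction}

In lazy exact arithmetic a real number is an infinite stream of digits, and an operation is a program that alternates between reading and writing digits. Such a program is \emph{productive} on an input if it never stops writing. Its \emph{lookahead} is the number of digits it reads before it writes the $k$-th one. Two of the basic programs are the homographic and quadratic algorithms, which go back to Gosper~\cite{gosper} and underlie the arithmetic of Edalat and Potts~\cite{edalat,potts}. They compute M\"obius maps and quotients of bilinear forms, and hence the field operations.

Niqui~\cite{niqui08} verified both algorithms in Coq for a representation of $I=[-1,1]$ by three M\"obius digits. His main result is that for a \emph{refining} map, one that sends $I$ or $I^2$ into $I$, the algorithms are productive on all inputs and compute the right value~\cite[Theorems 5.5 and 5.8, Corollaries 6.11 and 6.20]{niqui08}. This hypothesis excludes addition and division. The proof bounds the wait for one digit explicitly in the homographic case, and by a continuity argument in the quadratic case. It does not give the lookahead as a function of $k$.

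We first remove the hypothesis. Theorem~\ref{thm:domain} gives a necessary and sufficient condition for productivity, for an arbitrary map and arbitrary input streams. The domain turns out to be smaller than expected. It is stated in~\cite[\S2]{niqui08} that addition is productive exactly when the sum lies in $I$, but on one pair of streams for $0+1$ the algorithm writes no digit at all. We repair this by weakening the emission test. The resulting algorithm is productive and correct at every point where the map is defined and has a value in $I$ (Theorem~\ref{thm:sat}).

Next we determine the lookahead. For a refining map with Lipschitz constant $K$ it is at most
\[
\lceil 2K3^k\rceil-1 ,
\]
and a local form of this bound holds on the whole domain (Theorem~\ref{thm:modulus}). The constant $2K$ cannot be lowered, and for rational $K\le\frac12$ the bound is attained exactly (Theorem~\ref{thm:sharp}). The exponential growth is forced by the representation. For \emph{every} quadratic map that depends on both arguments there is a fixed input on which \emph{every} correct algorithm needs order $3^k$ digits (Theorem~\ref{thm:lower}). Thus the quadratic algorithm is optimal up to a constant factor for each such refining map.

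A fixed M\"obius map behaves differently. We list the refining M\"obius maps whose lookahead is at most linear, and show that for all others it lies between constant multiples of $3^{k/2}$ and $3^k(4/5)^{\sqrt k}$ (Theorem~\ref{thm:unary}). Here we do not determine the base of the exponential.

The proofs are ordinary mathematical proofs and have not been checked in Coq. They do not rely on the results quoted below.

\subsection*{Related Work}
Hughes and Niqui~\cite{hughes} introduced admissible digit sets, with a modified Stern--Brocot representation as their main example, and proved the homographic algorithm productive and correct for them. Niqui~\cite{thesis,niqui07} extended the study of productivity to the quadratic and normalisation algorithms. These works give sufficient conditions. We take from them, and from~\cite{niqui08}, the digits, the Stern--Brocot coordinates, the estimate $2/(n+1)$ in Lemma~\ref{lem:diam}, and the principle that a sufficiently short interval permits an emission.

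The closest quantitative work is that of Heckmann~\cite{heckmann99,heckmann02}, who bounds the number of argument digits from above and below by comparing the contraction of a map with that of the digits. Our upper bound follows the same plan. His digit counts concern the Edalat--Potts digits, which all contract at one geometric rate. The same is true of the signed digits for which Schwichtenberg and Wiesnet~\cite{sw} analyse the lookahead of average and division. Two of our digits are parabolic, so equally long words can have intervals of very different sizes.

The slow convergence caused by parabolic digits is well known in the theory of M\"obius number systems, as is the use of the circle metric, which we need in Lemma~\ref{lem:expand}; see K\r{u}rka~\cite{kurka}. Slow convergence alone does not give a lower bound on lookahead, because the output may converge slowly too. We exclude this by a height argument. We know of no earlier matching bounds for this representation.

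Finally, Gosper's algorithm is known to stall on non-redundant representations; see~\cite{collins} for a recent account. The stalling that we describe occurs in spite of redundancy, at the ends of the base interval. Our remedy, truncation to the base interval, is a familiar device in signed digit arithmetic.

\section{Homographic and Quadratic Algorithms}\label{sec:alg}

The digits are the increasing maps
\[
\LL(x)=\frac{x-1}{x+3},\qquad \RR(x)=\frac{x+1}{3-x},\qquad \MM(x)=\frac x3 .
\]
They send $I$ onto $[-1,0]$, $[0,1]$ and $[-\frac13,\frac13]$ respectively, and $\RR(x)=-\LL(-x)$. A word $u$ of length $|u|$ denotes the composition of its digits, with the first digit outermost. We write $uI$ for the image of $I$ and $\alpha_{<n}$ for the first $n$ digits of a stream $\alpha$. The intervals $\alpha_{<n}I$ shrink to a point $\decode\alpha$ (Lemma~\ref{lem:diam}), and $\alpha$ is a \emph{name} of that point. Since the digit intervals cover $I$, every point of $uI$ has a name beginning with $u$.

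A \emph{quadratic map} is a formal quotient
\[
\xi=\frac NQ,\qquad N=\sum_{i,j\in\{0,1\}}a_{ij}x^iy^j,\qquad Q=\sum_{i,j\in\{0,1\}}b_{ij}x^iy^j,
\]
with rational coefficients. Compositions with M\"obius maps are performed on the coefficients, and common factors are not cancelled. The map is \emph{bounded} if $Q$ has no zero on $I^2$, and \emph{refining} if moreover $\xi(I^2)\subseteq I$. The range of a bounded map is the interval spanned by its values at the four corners, so the tests below are decidable.

The \emph{standard algorithm} of~\cite[\S2]{niqui08} takes $\xi$ and two streams $\alpha,\beta$. It maintains a state $\sigma$, initially $\xi$, and repeats the following step.
\begin{itemize}
\item If $\sigma$ is bounded and $\sigma(I^2)\subseteq\phi I$ for some digit $\phi$, it takes the first such $\phi$ in the order $\LL,\RR,\MM$. It \emph{emits} $\phi$ and replaces $\sigma$ by $\phi^{-1}\circ\sigma$.
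\item Otherwise it \emph{absorbs} the next digits $\phi,\psi$ of the two streams, replacing $\sigma$ by $\sigma(\phi(x),\psi(y))$.
\end{itemize}
This is the quadratic algorithm. The homographic algorithm is the case where $N$ and $Q$ do not involve $y$. Then $\xi$ is a M\"obius map, usually written $\mu$, and the second stream has no effect on the tests.

Put $\sat(z)=\max(-1,\min(1,z))$. The \emph{saturating algorithm} is obtained by replacing the inclusion in the emission test by
\[
\sat\bigl(\sigma(I^2)\bigr)\subseteq\phi I .
\]
So it emits $\LL$ whenever $\sigma$ is bounded and nonpositive, and similarly for $\RR$. On refining maps the two algorithms coincide.

For a given run let $\lambda(k)$, for $k\ge1$, be the number of absorption steps before the $k$-th emission, with $\lambda(k)=\infty$ if there is none. The run is productive if every $\lambda(k)$ is finite. For the standard algorithm, productivity is the predicate $P_q$ (or $P_h$) of~\cite{niqui08}, and finiteness of $\lambda(1)$ is the predicate $E_q$ (or $E_h$). For refining $\xi$ we let $\Lambda_\xi(k)$ be the supremum of $\lambda(k)$ over all inputs.

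We write $r=(r_1,r_2)=(\decode\alpha,\decode\beta)$ and $B_n=\alpha_{<n}I\times\beta_{<n}I$. The box $B_n$ is \emph{safe} for the saturating algorithm if $Q$ has no zero on it. It is safe for the standard algorithm if in addition $\xi(B_n)\subseteq I$. In both cases all later boxes are safe as well.

\begin{lem}\label{lem:inv}
Suppose that either algorithm has made $n$ absorption steps, has emitted the word $g$, and is in state $\sigma$.
\begin{enumerate}[\rm(1)]
\item If $g$ is nonempty then $B_n$ is safe.
\item If $B_n$ is safe then $\sigma$ is bounded, it is refining in the case of the standard algorithm, and
\begin{equation}\label{eq:inv}
g\bigl(\sat\sigma(x,y)\bigr)=\sat\xi\bigl(\alpha_{<n}(x),\beta_{<n}(y)\bigr)\qquad(x,y\in I).
\end{equation}
\item If $B_n$ is safe and the next step is an absorption, then the interior of $\sat\sigma(I^2)$ contains $[0,\frac13]$ or $[-\frac13,0]$.
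\end{enumerate}
\end{lem}

\begin{proof}
Before the first emission we have $\sigma(x,y)=\xi(\alpha_{<n}(x),\beta_{<n}(y))$. Its denominator is $Q(\alpha_{<n}(x),\beta_{<n}(y))$ times factors without zeros on $I^2$. This gives (2) up to the first emission, and shows that the first emission takes place at a safe box, whence (1).

An absorption clearly preserves the conclusions of (2). Consider an emission of $\LL$, so that $\sigma\le0$ on $I^2$. The map $\LL^{-1}(z)=(3z+1)/(1-z)$ has no pole in $(-\infty,0]$. It sends $[-1,0]$ onto $I$ and $(-\infty,-1)$ into itself. Hence $\LL^{-1}\circ\sigma$ is bounded, and $\LL(\sat\LL^{-1}(z))=\sat z$ for $z\le0$, which preserves \eqref{eq:inv}. The case of $\RR$ is symmetric and that of $\MM$ is immediate. Under the standard test the new state is refining.

For (3) write $\sat\sigma(I^2)=[a,b]$. The failure of the three tests says that $b>0$, that $a<0$, and that $a<-\frac13$ or $b>\frac13$.
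\end{proof}

We will also use that $\MM$ is emitted only when $0$ is interior to the range of the state, and that in this situation no other digit can be emitted.

\section{Representation}\label{sec:rep}

Let a nonzero vector $(p,q)$ with $p,q\ge0$ stand for the point $(p-q)/(p+q)$ of $I$. In these coordinates the digits act on column vectors as
\[
\LL=\mat1011,\qquad \RR=\mat1101,\qquad \MM=\mat2112 .
\]
The columns of the matrix of a word $u$ stand for the endpoints of $uI$. If $u$ contains $j$ digits $\MM$ and the column sums are $a$ and $b$, then the determinant is $3^j$ and therefore
\begin{equation}\label{eq:diam}
\diam uI=\frac{2\cdot3^j}{ab}.
\end{equation}
In particular $\LL^nI=[-1,-1+\frac2{n+1}]$ and $\RR^nI=[1-\frac2{n+1},1]$.

\begin{lem}\label{lem:diam}
Let $u$ be a word of length $n$ with $j$ digits $\MM$, and let $m$ be its smaller column sum. Then $\diam uI$ is at most each of
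\[
\frac2{n+1},\qquad 2\cdot3^{-j},\qquad \frac8{(n+2)\sqrt m}.
\]
\end{lem}

\begin{proof}
The empty word has $(a,b)=(1,1)$. Appending $\LL$, $\RR$ or $\MM$ replaces $(a,b)$ by $(a+b,b)$, $(a,a+b)$ or $(2a+b,a+2b)$. By induction, using $(2a+b)(a+2b)\ge9ab$, we get
\[
m\ge3^j,\qquad ab\ge3^j(n+1),\qquad a+b\ge3^j(n-j+2).
\]
The first two bounds follow from \eqref{eq:diam}. Since $ab\ge m(a+b)/2$, we also have $\diam uI\le4/(m(n-j+2))$. The third bound follows because $(n-j+2)(j+1)\ge n+2$ and $j+1\le2\cdot3^{j/2}\le2\sqrt m$.
\end{proof}

In the other direction, we need to know how strongly a word can contract the two intervals of Lemma~\ref{lem:inv}(3). The derivatives of $\LL$ and $\RR$ go down to $\frac14$, but this rate cannot be sustained along a word.

\begin{lem}\label{lem:expand}
Let $J$ be $[0,\frac13]$ or $[-\frac13,0]$, and let $g$ be a word with $\ell$ digits from $\{\LL,\RR\}$. Then
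\[
\diam g(J)\ge3^{-|g|-1}\,(9/8)^{\max(\ell-1,0)} .
\]
\end{lem}

\begin{proof}
For $\ell=0$ there is equality. Otherwise let $\nu$ be the measure $dx/(1+x^2)$, which is dominated by length. We have
\[
(\arctan\LL(x))'=\frac2{x^2+2x+5}\ge\frac38\cdot\frac1{1+x^2},\qquad
(\arctan\MM(x))'=\frac3{9+x^2}\ge\frac13\cdot\frac1{1+x^2},
\]
the first inequality being $13x^2-6x+1\ge0$. So $\LL$, and by symmetry $\RR$, multiply the $\nu$-measure of an interval by at least $\frac38$, and $\MM$ multiplies it by at least $\frac13$. Moreover $(\arctan\LL(x))'\ge\frac9{26}>\frac13$ for $|x|\le\frac13$, and likewise for $\RR$.

Write $g=g'\phi\MM^i$ with $\phi\in\{\LL,\RR\}$. The interval $\MM^i(J)$ lies in $[-\frac13,\frac13]$ and has length $3^{-i-1}$. Hence $\nu(\phi\MM^i(J))\ge3^{-i-2}$, and $\nu(g(J))\ge3^{-i-2-|g'|}(9/8)^{\ell-1}$.
\end{proof}

The lower bounds rest on an arithmetic property of the digits. For rational $z\in I$ define the \emph{height} $h(z)=p+q$, where $(p,q)$ is the vector of coprime nonnegative integers standing for $z$. Thus $h(0)=2$, and $|z|\ge1/h(z)$ for $z\ne0$.

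\begin{lem}\label{lem:height}
Let $z\in I$ be rational and let $g$ be a word.
\begin{enumerate}[\rm(1)]
\item If $z\in gI$ then $h(g^{-1}(z))\le h(z)$.
\item If $z$ is interior to $gI$, then $g$ has at most $h(z)-2$ digits from $\{\LL,\RR\}$, and $\diam gI\le3^{h(z)-|g|}$.
\item If $|z|<1$ then $z=w(0)$ for some $w\in\{\LL,\RR\}^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Up to scaling, the inverses of $\LL,\RR,\MM$ send $(p,q)$ to $(p,q-p)$, $(p-q,q)$ and $(2p-q,2q-p)$. None of them increases $p+q$, which proves (1). The first two strictly decrease it when $p,q>0$, that is, at points of $(-1,1)$.

In (2), the inverse of every prefix of $g$ sends $z$ to a point of $(-1,1)$, and such points have height at least $2$. This bounds the number of digits $\LL$ and $\RR$. The bound on the diameter then follows from Lemma~\ref{lem:diam}. For (3), a nonzero $z\in(-1,1)$ is interior to $\LL I$ or $\RR I$, and we use induction on the height.
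\end{proof}

Finally we record from which sides a stream approximates its value. Put
\[
T_\alpha=\begin{cases}[0,\infty)&\text{if $\alpha$ ends in $\LL^\omega$},\\ (-\infty,0]&\text{if $\alpha$ ends in $\RR^\omega$},\\ \mathbb R&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{lem:sides}
For all large $n$ the interval $\alpha_{<n}I$ is contained in $\decode\alpha+T_\alpha$, and is a neighbourhood of $\decode\alpha$ relative to that set.
\end{lem}

\begin{proof}
The point $\decode\alpha$ is the left endpoint of $\alpha_{<n}I$ exactly when the rest of the stream names $-1$. The only name of $-1$ is $\LL^\omega$, since $\LL I$ is the only digit interval containing $-1$ and $\LL(-1)=-1$. The right endpoint is symmetric.
\end{proof}

\section{Productivity and Correctness for Arbitrary Maps}\label{sec:prod}

We call $K$ a \emph{Lipschitz constant} for $\xi$ on a box if
\[
|\xi(x,y)-\xi(x',y')|\le K\max(|x-x'|,|y-y'|)
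\]
there. One exists on every box on which $Q$ has no zero.

\begin{thm}\label{thm:modulus}
Run either algorithm on $\xi,\alpha,\beta$. Suppose that $B_{n_0}$ is safe and that $K$ is a Lipschitz constant for $\xi$ on $B_{n_0}$. Then the output is a name of $\sat\xi(r)$, and
\[
\lambda(k)\le\max\bigl(n_0,\lceil2K3^k\rceil-1\bigr)\qquad\text{for all }k\ge1 .
\]
\end{thm}

\begin{proof}
We first show that for $n\ge n_0$,
\begin{equation}\label{eq:key}
\diam\xi(B_n)\le3^{-k}\quad\Longrightarrow\quad\lambda(k)\le n .
\end{equation}
If $\lambda(k)>n$, the algorithm makes its $(n+1)$-st absorption having emitted a word $g$ with $|g|<k$. By Lemma~\ref{lem:inv}, the interior of $\sat\xi(B_n)$ contains $g(J)$, where $J$ is $[0,\frac13]$ or $[-\frac13,0]$. Lemma~\ref{lem:expand} gives $\diam\xi(B_n)>3^{-|g|-1}\ge3^{-k}$, which proves \eqref{eq:key}.

By Lemma~\ref{lem:diam} we have $\diam\xi(B_n)\le2K/(n+1)$, and the bound follows. So the output is infinite. By \eqref{eq:inv} each nonempty prefix $g$ of it satisfies $\sat\xi(r)\in gI$.
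\end{proof}

For a refining map we can take $n_0=0$ and read off $K$ from the coefficients. Indeed $\partial_x\xi=(\partial_xN-\xi\,\partial_xQ)/Q$, and similarly for $y$, while $|Q|$ attains its minimum at a corner. So we may take
\[
K=\frac{\sum_{i,j}(i+j)\bigl(|a_{ij}|+|b_{ij}|\bigr)}{\min|Q(\pm1,\pm1)|}.
\]
This gives $K=1$ for the average and $K=2$ for multiplication. For a refining M\"obius map with $K=\max_I|\mu'|$, the case $k=1$ recovers the bound $\lceil6K\rceil$ from the proof of~\cite[Theorem 6.5]{niqui08}, lowered by one.

\begin{thm}\label{thm:sat}
For any $\xi,\alpha,\beta$, the saturating algorithm is productive if and only if $Q(r)\ne0$. In that case it outputs a name of $\sat\xi(r)$, and $\lambda(k)=O(3^k)$.
\end{thm}

\begin{proof}
The boxes $B_n$ shrink to $r$, so one of them is safe exactly when $Q(r)\ne0$. Apply Theorem~\ref{thm:modulus} and Lemma~\ref{lem:inv}(1).
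\end{proof}

In particular the saturating algorithm computes $r_1+r_2$ whenever $|r_1+r_2|\le1$, and $r_1/r_2$ whenever $r_2\ne0$ and $|r_1|\le|r_2|$. For the standard algorithm the answer depends on the names, and not only on the numbers.

\begin{thm}\label{thm:domain}
For the standard algorithm and any $\xi,\alpha,\beta$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item The run is productive.
\item At least one digit is emitted.
\item Some box $B_n$ is safe.
\item We have $Q(r)\ne0$, and one of the following holds.
\begin{enumerate}[\rm(a)]
\item $|\xi(r)|<1$.
\item $\xi(r)=\varepsilon\in\{-1,1\}$, and the coefficients defined by
\[
\sgn Q(r)\cdot(Q-\varepsilon N)(r_1+s,r_2+t)=c_1s+c_2t+c_3st
\]
satisfy, for all $s\in T_\alpha$ and $t\in T_\beta$,
\[
c_1s\ge0,\qquad c_2t\ge0,\qquad\text{and}\quad c_3st\ge0\ \text{ if }c_1=c_2=0 .
\]
\end{enumerate}
\end{enumerate}
When these conditions hold, the output is a name of $\xi(r)$ and $\lambda(k)=O(3^k)$.
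\end{thm}

\begin{proof}
Trivially (1) implies (2), and (2) implies (3) by Lemma~\ref{lem:inv}(1). By Theorem~\ref{thm:modulus}, (3) implies (1) and the last assertion.

Both (3) and (4) imply $Q(r)\ne0$ and $|\xi(r)|\le1$, so assume this. If $|\xi(r)|<1$, then (3) holds by continuity. Suppose that $\xi(r)=\varepsilon=\pm1$. For large $n$, the sign of $Q$ is constant on $B_n$ and $\varepsilon\xi>-1$ there. Such a box is safe exactly when $|Q|(1-\varepsilon\xi)\ge0$ on it. By Lemma~\ref{lem:sides}, condition (3) therefore says that
\[
G(s,t)=c_1s+c_2t+c_3st\ge0\quad\text{for all small }(s,t)\in T_\alpha\times T_\beta .
\]
This implies the inequalities in (b): put $t=0$ or $s=0$ for the first two, and note that $G=c_3st$ if $c_1=c_2=0$. Conversely, assume those inequalities. If $c_1\ne0$, then $G=c_1s(1+c_3t/c_1)+c_2t$ is nonnegative for small $t$. The case $c_2\ne0$ is symmetric, and the case $c_1=c_2=0$ is immediate.
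\end{proof}

The equivalence of (1) and (2) is also a short step from the results of~\cite{niqui08}, since an emission leaves a refining state. It means that the proof obligation $P_q$ used there can be replaced by the simpler predicate $E_q$.

\begin{cor}\label{cor:add}\leavevmode
\begin{enumerate}[\rm(1)]
\item The standard algorithm is productive on all inputs if and only if $\xi$ is refining.
\item For $\xi=x+y$ it is productive exactly in the following cases: $|r_1+r_2|<1$; or $r_1+r_2=1$ and both streams end in $\RR^\omega$; or $r_1+r_2=-1$ and both streams end in $\LL^\omega$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), a refining map has $B_0$ safe. Conversely every point of $I^2$ has names, so condition (4) forces $Q\ne0$ and $|\xi|\le1$ everywhere. For (2) we have $c_1=c_2=-\varepsilon$.
\end{proof}

For example, $\MM^\omega$ and $\RR^\omega$ name $0$ and $1$. The range of $x+y$ on $B_n$ has right endpoint $1+3^{-n}$, so the standard algorithm emits nothing. If $r_1$ is irrational and $r_1+r_2=1$, it emits nothing whichever names are chosen.

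\section{Optimality of the Modulus}\label{sec:opt}

The lower bounds of this section hold for all algorithms. Let $U\subseteq I^2$ be a set on which $Q\ne0$ and $|\xi|\le1$. An \emph{implementation of $\xi$ on $U$} is a deterministic procedure that reads the two streams from left to right, in any interleaving, and writes digits irrevocably. Given names of a point of $U$, it must write a name of the value of $\xi$ at that point. We use the same term for M\"obius maps, with one stream.

Suppose that an implementation has written $g$ after reading the words $u$ and $v$. Every point of $uI\times vI$ has names that extend these words, so
\begin{equation}\label{eq:sound}
\xi\bigl((uI\times vI)\cap U\bigr)\subseteq gI .
\end{equation}

\subsection{Homographic Algorithm}
The constant in Theorem~\ref{thm:modulus} is already sharp for M\"obius maps.

\begin{thm}\label{thm:sharp}
Let $K>0$ be rational and let $k\ge1$. There is a refining M\"obius map with Lipschitz constant $K$ such that every implementation of it on $I$ reads at least
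\[
\lceil2K3^k-\max(1,2K)\rceil
\]
digits of $\LL^\omega$ before writing its $k$-th digit. For $K\le\frac12$ this equals the upper bound of Theorem~\ref{thm:modulus}.
\end{thm}

\begin{proof}
Put $D=\max(1,2K)$ and let $n$ be the largest integer less than $2K3^k-D$. If $n<0$ there is nothing to prove. Otherwise choose a rational $\delta$ with $0<\delta<2K/(n+D)-3^{-k}$, and set
\[
\mu(x)=\frac{2K(x+1)}{2+(D-1)(x+1)}-\delta .
\]
Then $0<\mu'\le K$ on $I$, and $\mu(I)=[-\delta,2K/D-\delta]\subseteq I$. The interval
\[
\mu(\LL^nI)=\Bigl[-\delta,\frac{2K}{n+D}-\delta\Bigr]
\]
contains $[0,3^{-k}]$ in its interior. By Lemma~\ref{lem:height}(2), the only word of length $k$ whose interval has $0$ in its interior is $\MM^k$. But $\MM^kI$ does not contain $\mu(\LL^nI)$. By \eqref{eq:sound}, $n$ input digits are not enough.
\end{proof}

\subsection{Quadratic Algorithm}
In Theorem~\ref{thm:sharp} the map depends on $k$. With two arguments, one map and one input serve for all $k$. We let the first input converge slowly, and use the second to keep a rational number in the interior of the output interval. We say that $\xi$ \emph{depends on both arguments} if neither partial derivative is identically zero.

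\begin{thm}\label{thm:lower}
Let $\xi$ depend on both arguments, and let $U\subseteq(-1,1)^2$ be a nonempty open set on which $Q\ne0$ and $|\xi|\le1$. There are names $\alpha,\beta$ of a rational point of $U$, and a constant $c>0$, with the following property. For every $k$, every implementation of $\xi$ on $U$ reads at least $c\,3^k-1$ digits of $\alpha$ before writing its $k$-th digit.
\end{thm}

\begin{proof}
The partial derivatives are nonzero rational functions. Choose a rational point $r\in U$ at which neither vanishes, and put $z=\xi(r)$. By Lemma~\ref{lem:height}(3) there are words $w_1,w_2$ with $w_i(0)=r_i$. Let
\[
\alpha=w_1\RR\LL^\omega,\qquad\beta=w_2\MM^\omega .
\]
These streams name $r_1$ and $r_2$. Suppose that a word $g$ of length $k$ has been written after reading $\alpha_{<n}$ and $\beta_{<n'}$.

The point $r_2$ is interior to $\beta_{<n'}I$, and $\partial_y\xi(r)\ne0$. By \eqref{eq:sound}, $z$ is interior to $gI$. Lemma~\ref{lem:height}(2) gives
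\[
\diam gI\le3^{h(z)-k}.
\]

On the other hand $\alpha_{<n}I\supseteq w_1\RR\LL^nI\supseteq[r_1,r_1+\eta/(n+1)]$ for some $\eta>0$ independent of $n$. By decreasing $\eta$ we may assume that $[r_1,r_1+\eta]\times\{r_2\}$ lies in $U$, and that $|\partial_x\xi|\ge\theta>0$ on this segment. Then \eqref{eq:sound} gives $\diam gI\ge\eta\theta/(n+1)$. Hence $n+1\ge\eta\theta\,3^{-h(z)}3^k$.
\end{proof}

Combining this with Theorem~\ref{thm:modulus} we obtain the order of the lookahead.

\begin{cor}\label{cor:theta}
If $\xi$ is refining and depends on both arguments, then $\Lambda_\xi(k)=\Theta(3^k)$. No implementation of $\xi$ on $I^2$ has a worst-case lookahead of smaller order.\qed
\end{cor}

Theorem~\ref{thm:lower} also applies to addition and division, where it matches the bound of Theorem~\ref{thm:sat}. The simplest instance of the phenomenon is the average of $\LL^\omega$ and $\RR^\omega$. Its range on $B_n$ is $[-\frac1{n+1},\frac1{n+1}]$, so the output is $\MM^\omega$ and $\lambda(k)=3^k-1$ exactly.

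\section{The Lookahead of a Fixed M\"obius Map}\label{sec:unary}

It remains to treat refining maps that depend on at most one argument. For these the run is that of the homographic algorithm, since the tests only involve ranges. A constant map has $\Lambda_\mu(k)=0$ by Theorem~\ref{thm:modulus}. For the rest of this section $\mu$ is a nonconstant refining M\"obius map, and constants may depend on $\mu$. After absorbing $u$ and emitting $g$, the state is the strictly monotone refining map $g^{-1}\mu u$.

We call $\mu$ \emph{exceptional} if $\mu(x)=w(\pm3^{-i}x)$ for some $w\in\{\LL,\RR\}^*$ and $i\ge0$. Before its first absorption the algorithm emits a word $g_0$, which is finite because $\mu(I)\subseteq g_0I$. Let $\sigma_0=g_0^{-1}\mu$ be the state at that point.

\begin{lem}\label{lem:exc}
The map $\mu$ is exceptional if and only if $\sigma_0(x)=\pm x$. In that case $\Lambda_\mu(k)=\max(0,k-|g_0|)$.
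\end{lem}

\begin{proof}
Once $\MM$ is emitted, $0$ is interior to the range, and it stays so until the next absorption. Hence $g_0\in\{\LL,\RR\}^*\MM^*$, and $\sigma_0(x)=\pm x$ makes $\mu$ exceptional. Conversely, if the range is $gI$ for a nonempty word $g\in\{\LL,\RR\}^*\MM^*$, the tests select the first digit of $g$. So $\mu(x)=w(\pm3^{-i}x)$ gives $g_0=w\MM^i$ and $\sigma_0(x)=\pm x$.

In the state $x$, each absorbed digit is emitted at once and the state returns to $x$. The same holds for the state $-x$, with $\LL$ and $\RR$ interchanged in the output.
\end{proof}

\begin{lem}\label{lem:reach}
If $\mu$ is not exceptional, then on a suitable input the algorithm reaches a state
\[
\sigma(x)=\frac{\kappa x}{1+\gamma x}\qquad\text{with }\kappa\ne0\text{ and }0<|\gamma|<1 .
\]
\end{lem}

\begin{proof}
It suffices to reach a state with $\sigma(0)=0$ and $\sigma(\infty)\ne\infty$. Then $|\gamma|<1$ because the state is bounded.

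Suppose first that the algorithm is about to absorb in a state $\tau$ with $\tau(0)\ne0$. By Lemma~\ref{lem:inv}(3), $\tau$ has a zero $z\in(-1,1)$, which is rational and nonzero. Write $z=w(0)$ with $w\in\{\LL,\RR\}^*$ nonempty, and supply $w$ as input. While $w$ is absorbed, $0$ remains interior to the range, so only digits $\MM$ are emitted. We reach a state $\sigma=\MM^{-i}\tau w$ with $\sigma(0)=0$. Since $\LL(\infty)=1$ and $\RR(\infty)=-1$, we have $w(\infty)\in I$. Hence $\sigma(\infty)\ne\infty$.

This settles the case $\sigma_0(0)\ne0$. If $\sigma_0(0)=0$ and $\sigma_0(\infty)\ne\infty$, we are done at once. Otherwise $\sigma_0(x)=\kappa x$, with $\frac13<|\kappa|<1$ by Lemmas~\ref{lem:inv}(3) and~\ref{lem:exc}. Supply $\RR$ if $\kappa>0$ and $\LL$ if $\kappa<0$. The range becomes $[0,|\kappa|]$, so $\RR$ is emitted. The new state $\tau$ has range $[-1,\RR^{-1}(|\kappa|)]$, whose right endpoint is positive. So the next step is an absorption. Finally $\tau(0)=\RR^{-1}(|\kappa|/3)\ne0$, and the previous paragraph applies.
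\end{proof}

\begin{lem}\label{lem:unarylower}
If $\mu$ is not exceptional, then there is $c>0$ such that $\Lambda_\mu(k)\ge c\,3^{k/2}$ for all large $k$.
\end{lem}

\begin{proof}
Start from the state of Lemma~\ref{lem:reach} and supply $\MM^m$, where $m\ge1$. The states all fix $0$, so only digits $\MM$ are emitted, say $i$ of them. When the algorithm asks for the next digit, its state is
\[
\sigma_m(x)=\frac{\kappa_mx}{1+\gamma_mx},\qquad\kappa_m=3^{i-m}\kappa,\quad\gamma_m=3^{-m}\gamma .
\]
This state is refining and cannot emit, so $\frac13<|\kappa_m|/(1-|\gamma_m|)\le1$. Hence $\frac29<|\kappa_m|<1$, and $i-m$ takes at most two values as $m$ varies. There is therefore a constant $C$ with $i\le m+C$ and $h(\pm\kappa_m)\le C$.

Suppose that $\gamma>0$, and supply $\LL^n$ with $n=3^m$. The map $\sigma_m$ takes the value $-\kappa_m$ at the point $-1+\gamma_m/(1+\gamma_m)$. This point is interior to $\LL^nI$, because $0<\gamma_m<3^{-m}\le2/(n+1)$. So $-\kappa_m$ is interior to $\sigma_m(\LL^nI)$. Since $|\sigma_m'|\ge\frac29\cdot\frac9{16}=\frac18$ on $I$, this interval has length at least $3^{-m-2}$.

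Let $g$ be the word emitted from the state $\sigma_m$ until a digit beyond $\LL^n$ is requested. Then $gI\supseteq\sigma_m(\LL^nI)$, and Lemma~\ref{lem:height}(2) gives $3^{-m-2}\le3^{C-|g|}$. Thus $|g|\le m+C+2$. If $\gamma<0$, the same argument works with $\RR^n$ and the value $\kappa_m$.

In total at most $2m+C'$ digits have been emitted, with $C'$ independent of $m$, after more than $3^m$ absorptions. Hence $\Lambda_\mu(2m+C'+1)>3^m$. The claim follows because $\Lambda_\mu$ is nondecreasing.
\end{proof}

To improve on the bound $3^k$ we play two effects against each other. By Lemma~\ref{lem:expand}, an output with many digits $\LL$ and $\RR$ has a comparatively long interval. An output with few of them contains a long block of digits $\MM$. We show that this requires an input with large column sums, and such an input has a comparatively short interval.

\begin{lem}\label{lem:unaryupper}
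There is a constant $C$ such that $\Lambda_\mu(k)\le C\,3^k(4/5)^{\sqrt k}$ for all $k$.
\end{lem}

\begin{proof}
Let $K$ and $K_0>0$ be the maximum and minimum of $|\mu'|$ on $I$. In the coordinates $(p,q)$ the map $\mu$ is given by an integer matrix. So there is $H\ge1$ with $h(\mu(z))\le Hh(z)$ for rational $z\in I$. Put $C_1=\max(H,1/(4K_0))$.

Suppose that the algorithm is about to make its $(n+1)$-st absorption, having absorbed $u$ and emitted $g$. Let $m$ be the smaller column sum of $u$, and let $\ell$ be the number of digits $\LL$ and $\RR$ in $g$. Lemmas~\ref{lem:inv}, \ref{lem:expand} and~\ref{lem:diam} give
\[
3^{-|g|-1}(9/8)^{\ell-1}\le\diam\mu(uI)\le\frac{8K}{(n+2)\sqrt m}.
\]
Since $m^{-1/2}\le(8/9)^{2\log_3m}$, it follows that
\begin{equation}\label{eq:tradeoff}
n+2\le27K\,3^{|g|}\,(8/9)^{\ell+2\log_3m}.
\end{equation}

We claim that whenever $g=g_1\MM^ig_2$ with $i\ge1$,
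\begin{equation}\label{eq:block}
3^i\le C_1m^2 .
\end{equation}
Let $z$ be the endpoint of $uI$ given by the column with sum $m$, so that $h(z)\le m$. Put $t=g_1^{-1}(\mu(z))$. As $\mu(z)\in gI$, we have $|t|\le3^{-i}$, and $h(t)\le Hm$ by Lemma~\ref{lem:height}(1). If $t\ne0$, then $|t|\ge1/(Hm)$ and \eqref{eq:block} follows.

Suppose that $t=0$. Write $u=u'u''$, where $u'$ is the input absorbed when the last digit of the block $\MM^i$ was emitted. The state that emitted this digit vanishes at $(u')^{-1}(z)$, and it has $0$ in the interior of its range. So $(u')^{-1}(z)\in(-1,1)$, and the column of $u''$ that stands for this point has two positive entries. If $a',b'$ are the column sums of $u'$, it follows that $m\ge a'+b'$. By \eqref{eq:diam},
\[
\diam u'I\ge\frac2{a'b'}\ge\frac8{m^2}.
\]
On the other hand $\mu(u'I)\subseteq g_1\MM^iI$, which has length at most $2\cdot3^{-i}$. Hence $8K_0/m^2\le2\cdot3^{-i}$, and \eqref{eq:block} holds in this case too.

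The word $g$ has at most $\ell+1$ maximal blocks of digits $\MM$. By \eqref{eq:block},
\[
|g|+1\le(\ell+1)\bigl(1+\log_3C_1+2\log_3m\bigr).
\]
The inequality of arithmetic and geometric means gives
\[
\ell+2\log_3m\ge2\sqrt{|g|+1}-2-\log_3C_1 .
\]
Substituting into \eqref{eq:tradeoff} and using $(8/9)^2<4/5$, we obtain $n+2\le C\,3^{|g|+1}(4/5)^{\sqrt{|g|+1}}$ for a constant $C$. The right side increases with $|g|$. If $\lambda(k)\ge1$, we apply this with $n+1=\lambda(k)$, for which $|g|+1\le k$.
\end{proof}

Lemmas~\ref{lem:exc}, \ref{lem:unarylower} and~\ref{lem:unaryupper} give the main result of this section.

\begin{thm}\label{thm:unary}
Let $\mu$ be a nonconstant refining M\"obius map.
\begin{enumerate}[\rm(1)]
\item If $\mu(x)=w(\pm3^{-i}x)$ with $w\in\{\LL,\RR\}^*$ and $i\ge0$, then $\Lambda_\mu(k)=\max(0,k-|w|-i)$.
\item Otherwise there are $c,C>0$ such that, for all large $k$,
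\[
c\,3^{k/2}\le\Lambda_\mu(k)\le C\,3^k(4/5)^{\sqrt k}.
\]
\end{enumerate}
\end{thm}

Unlike Theorem~\ref{thm:lower}, this is a statement about one algorithm. For instance, the map $\MM\circ\LL$ falls under (2), although it can be implemented by prefixing two digits to the input.

\section{Reexamining the Bounds}

\subsection*{Dependence on the Digits}
The equivalence of (1)--(3) in Theorem~\ref{thm:domain} holds in the generality of~\cite{hughes}. Take any finite set of nonsingular refining digits such that the intervals of long words shrink to zero and the open digit intervals cover $(-1,1)$. By compactness, every sufficiently short subinterval of $I$ lies in a digit interval. If some box is safe and the total output were a finite word $g$, the ranges $g^{-1}\xi(B_n)$ would become that short, and a further digit would be emitted. The other implications are proved as before. By contrast, the quantitative results depend on the particular digits.

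\subsection*{Worst Case vs.\ Random Inputs}
Let $\xi$ be refining, with Lipschitz constant $K>0$. By \eqref{eq:key} and Lemma~\ref{lem:diam}, we have $\lambda(k)\le n$ as soon as both $\alpha_{<n}$ and $\beta_{<n}$ contain at least $k+\log_3(2K)$ digits $\MM$. If the input digits are independent and uniform, the law of large numbers gives $\lambda(k)\le(3+o(1))k$ almost surely. The expensive inputs are nevertheless natural ones: those of Theorem~\ref{thm:lower} are eventually constant names of rational numbers.

\subsection*{Nested Expressions}
The exponential cost compounds when the quadratic algorithm is applied to its own output. Let $\beta^{(0)}=\MM^\omega$, and let $\beta^{(d+1)}$ be the output for the average of $\LL\RR^\omega$ and $\beta^{(d)}$. If $\beta^{(d)}=\MM^\omega$, the range on $B_n$ for $n\ge1$ is
\[
\Bigl[-\frac1{4n-2}-\frac{3^{-n}}2,\ \frac{3^{-n}}2\Bigr].
\]
It has $0$ in its interior, so $\beta^{(d+1)}=\MM^\omega$, and the $k$-th digit requires $n>3^k/4$. Each absorption consumes one digit of $\beta^{(d)}$. Hence $k$ digits of $\beta^{(d)}$ consume at least $f^d(k)$ digits of $\beta^{(0)}$, where $f^d$ is the $d$-th iterate of $f(k)=\lceil3^k/4\rceil$. For $k\ge2$ this grows like a tower of exponentials in the depth $d$.

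\section{Conclusions and Further Work}

We have replaced the refining hypothesis of~\cite{niqui08} by a necessary and sufficient condition, and have given a variant of the algorithms that works wherever the value is defined and representable. The modulus $\lceil2K3^k\rceil-1$ has the best possible leading constant. For every quadratic map that depends on both arguments, its order is the best possible among all algorithms on this representation.

Two questions about a fixed non-exceptional M\"obius map remain open. The first is the growth rate of $\Lambda_\mu(k)^{1/k}$, whose limit points we have only confined to $[\sqrt3,3]$. The second is whether every refining M\"obius map has some other implementation with subexponential lookahead. The argument of Theorem~\ref{thm:lower} does not decide this, because it needs a second input. It would also be worthwhile to add Theorems~\ref{thm:modulus} and~\ref{thm:sat} to the existing Coq development.

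\end{document}
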